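\documentclass[review]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem_old}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The optimal degree of a primitive element of a differential field extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp form of Pogudin's primitive element theorem (\cite{pog15}).
That theorem says that a finitely generated extension of ordinary differential fields, of finite transcendence degree $n$ and with nonzero derivation, is generated by one element.
We show that this element can be chosen to be a polynomial of degree at most $\max(3,n+1)$ in any given generators, and that the bound is optimal for every $n\geqslant 1$.
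We find the optimal bound for several derivations as well.
We also prove a version without division: a finitely generated algebra with a nowhere vanishing derivation is generated by one element and its derivatives.
\end{abstract}

\maketitle

\section*{Introduction}

The characteristic is zero throughout.

A \textit{differential field} is a field $E$ with derivations $\delta_1,\ldots,\delta_r$, which we do not require to commute.
It is \textit{ordinary} if $r=1$, and then we write $f',f'',\ldots,f^{(i)}$ for the derivatives of $f$.
The elements killed by all the $\delta_i$ are the \textit{constants}. They form a subfield $C_E$, algebraically closed in $E$.
For a differential subfield $k\subset E$, the smallest differential subfield containing $k$ and $a_1,\ldots,a_m$ is written $k\langle a_1,\ldots,a_m\rangle$.
An element $f$ with $E=k\langle f\rangle$ is called \textit{primitive}.

Our starting point is the main theorem of \cite{pog15}.

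\begin{theorem_old}[Pogudin]
Suppose that the ordinary differential field $E=k\langle a_1,\ldots,a_m\rangle$ has nonzero derivation and that $n=\trdeg_kE$ is finite.
Then $E$ has a primitive element over $k$.
\end{theorem_old}

If the derivation is nonzero on $k$, this is due to Kolchin \cite{kolchin}, and a $k$-linear combination of the $a_j$ is primitive.
Linear combinations do not suffice in general, and the primitive element of \cite{pog15} is a polynomial of higher degree.

In \cite{pog19} Pogudin extended the theorem to commuting derivations and automorphisms.
In the ordinary case that proof absorbs the generators one at a time, using a polynomial of degree $2n+2$ at each step.
The resulting element has degree up to $(2n+2)^m$.

Here we determine the exact degree that is needed, for one or several derivations.
We also show when the generators can be recovered from a primitive element without division.

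\begin{remark}
As in \cite{pog15}, the transcendence degree is finite in this paper.
The existence theorem of \cite{pog19} also covers automorphisms, and differentially algebraic extensions of infinite transcendence degree. We do not treat those cases.
\end{remark}

\section*{Main results}

To an extension $E=k\langle a_1,\ldots,a_m\rangle$ with chosen generators $a=(a_1,\ldots,a_m)$ we attach the numbers
$$
n=\trdeg_kE,\qquad s=\trdeg_{C_E}C_E(a_1,\ldots,a_m).
$$
The number $s$ is at least the rank of the matrix $(\delta_ia_j)$. In particular, it is positive if some $a_j$ is not a constant. For $s\geqslant1$ put
$$
d(n,s)=\min\left\{d\geqslant 3 \;\middle|\; \binom{d+s-1}{s}>n\right\}.
$$
This function does not increase with $s$, and $d(n,1)=\max(3,n+1)$.

\begin{theorem}\label{th:upper}
Let $E=k\langle a_1,\ldots,a_m\rangle$ with $n<\infty$ and $s\geqslant1$, and let $d\geqslant d(n,s)$.
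Then $E=k\langle f(a_1,\ldots,a_m)\rangle$ for every $f$ in a nonempty Zariski open subset of the space of polynomials over $\mathbb{Q}$ of degree at most $d$.
\end{theorem}

\begin{theorem}\label{th:lower}
For all $n\geqslant s\geqslant1$ there is an extension $E=\mathbb{Q}\langle a_1,\ldots,a_m\rangle$ of $\mathbb{Q}$, with $s$ commuting derivations and with these values of $n$ and $s$, in which no polynomial in $a_1,\ldots,a_m$ over $\mathbb{Q}$ of degree less than $d(n,s)$ is primitive.
\end{theorem}

\begin{corollary}
Under the hypotheses of Pogudin's theorem, some polynomial in $a_1,\ldots,a_m$ over $k$ of degree at most $\max(3,n+1)$ is primitive. This bound is optimal for every $n\geqslant1$.
\end{corollary}

Indeed, Theorem~\ref{th:upper} applies unless all the $a_j$ are constants. In that case $k$ contains a nonconstant, and Kolchin's theorem gives degree one.

For the last theorem, let $A$ be a finitely generated commutative $k$-algebra with a $k$-linear derivation.
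A \textit{zero} of the derivation is a closed point $x$ of $\Spec(A\otimes_k\overline{k})$ at which all derivatives vanish.
At a zero, the derivation induces a linear operator on $\mathfrak m_x/\mathfrak m_x^2$.

\begin{theorem}\label{th:ring}
Suppose that the derivation of $A$ has finitely many zeros.
Then $A=k[f,f',f'',\ldots]$ for some $f\in A$ if and only if the operator on $\mathfrak m_x/\mathfrak m_x^2$ has a cyclic vector for every zero $x$.
In particular, such an $f$ exists when there are no zeros.
If the condition holds and $A$ is smooth of dimension $n$, one can achieve $A=k[f,f',\ldots,f^{(2n)}]$.
\end{theorem}

\begin{remark}
Let $E$ be the function field of a complex affine variety with a nonzero rational vector field, and let the $a_j$ be the coordinates.
If there are no nonconstant rational first integrals, then $s=n$. A general cubic polynomial is then primitive, whatever the dimension.
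\end{remark}

\begin{remark}
Theorem~\ref{th:ring} also contains Pogudin's theorem for a constant ground field, since $E$ is the fraction field of an algebra $A$ as above in which some derivative is invertible.
If $A=k[f,f',\ldots]$, then the quotient of $A$ by the ideal generated by all derivatives is generated by $f$.
Hence Theorem~\ref{th:ring} leaves open only the case where this quotient is isomorphic to $k[t]$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Following \cite{kolchin} and \cite{pog15}, we study a differential isomorphism that fixes the candidate for a primitive element.
We also differentiate with respect to the coefficients of the candidate, a classical device used in this context in \cite{pog19}.
The sharp bound comes from Lemma~\ref{lem:geom} below and from an analysis of its equality case.

Put $M=\binom{d+s-1}{s}$, so that $n<M$. This is the number of monomials of degree at most $d-1$ in $s$ variables.
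Call a derivation \textit{horizontal} if it commutes with every $\delta_i$. The first lemma is standard.

\begin{lemma}\label{lem:const}
Let $L_0\subset L\subset\Omega$ be differential fields.
\begin{enumerate}
\item $L$ and $C_\Omega$ are linearly disjoint over $C_L$.
\item Horizontal $L_0$-derivations $L\to\Omega$ that are linearly independent over $C_\Omega$ are linearly independent over $\Omega$. Hence the $C_\Omega$-space of all such derivations has dimension at most $\trdeg_{L_0}L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a shortest $L$-linear relation between constants, or a shortest $\Omega$-linear relation between horizontal derivations, and make one coefficient equal to $1$.
Applying $\delta_i$ to the coefficients gives a shorter relation. So all the coefficients are constants.
\end{proof}

Let $\mu(j,e)$ be the number of monomials of degree $j$ in $e$ variables.
Let $S_j$ be the space of forms of degree $j$ in $x_1,\ldots,x_s$ over an algebraically closed field.

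\begin{lemma}\label{lem:borel}
Let $H_j\subset S_j$, $2\leqslant j\leqslant d$, be subspaces.
Suppose that every quadratic form in $H_2$ is degenerate and that, for $j\geqslant 3$, the partial derivatives of the elements of $H_j$ lie in $H_{j-1}$.
Then
$$\dim H_j\leqslant\mu(j,s-1)=\dim S_j-\dim S_{j-1}.$$
\end{lemma}

\begin{proof}
The tuples $(H_j)$ with these properties and with given dimensions form a closed $GL_s$-invariant subset of a product of Grassmannians.
By the Borel fixed point theorem we may assume that each $H_j$ is spanned by monomials, and that replacing a factor $x_b$ of such a monomial by $x_{b-1}$ keeps it in $H_j$.

The form $\sum_i x_ix_{s+1-i}$ is nondegenerate, so $x_ix_{s+1-i}\notin H_2$ for some $i\leqslant s+1-i$.
Then $x_bx_c\notin H_2$ whenever $b\geqslant i$ and $c\geqslant s+1-i$.
Every quadratic divisor of a monomial of $H_j$ lies in $H_2$.
Hence such a monomial either involves only $x_1,\ldots,x_{s-i}$, or is the product of one $x_c$ with $c\geqslant s+1-i$ and a monomial in $x_1,\ldots,x_{i-1}$. Thus
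$$\dim H_j\leqslant\mu(j,s-i)+i\,\mu(j-1,i-1).$$
For $i=1$ this is the claim. For $i\geqslant2$ it remains to note that
$$
i\,\mu(j-1,i-1)\leqslant(j+i-2)\,\mu(j-1,i-1)=(i-1)\,\mu(j-1,i)\leqslant\sum_{e=s-i+1}^{s-1}\mu(j-1,e),
$$
and that the last sum equals $\mu(j,s-1)-\mu(j,s-i)$.
\end{proof}

\begin{lemma}\label{lem:geom}
Let $C_0\subset C$ be algebraically closed fields, and let $V$ be the space of polynomials of degree at most $d$ on $C^m$, where $d\geqslant3$.
Let $\Gamma\subset C^m\times C^m$ be an irreducible variety not contained in the diagonal. Suppose that the closures $Y_1,Y_2$ of its projections have dimension $s\geqslant1$, and that $Y_1$ is defined over $C_0$.
Let $K$ and $N$ be the kernel and the image of the map
$$\Delta\colon V\to C[\Gamma],\qquad (\Delta g)(p,q)=g(p)-g(q).$$
Suppose that $K$ contains a polynomial $F$ whose $\dim V$ coefficients are algebraically independent over $C_0$, and that $\dim N<M$.

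Then $\dim N=M-1$, the variety $Y_1=Y_2$ is an affine subspace, and all vectors $q-p$ with $(p,q)\in\Gamma$ are multiples of a single vector.
\end{lemma}

\begin{proof}
Let $(p,q)$ be a general point of $\Gamma$. Then $p\neq q$, the three varieties are smooth at the corresponding points, and both projections $\Gamma\to Y_i$ are submersions at $(p,q)$.
Let $T_p,T_q\subset C^m$ be the affine tangent spaces of $Y_1$ at $p$ and of $Y_2$ at $q$.
Write $\ord_pg$ and $\ord_qg$ for the orders of vanishing of $g|_{Y_1}$ at $p$ and of $g|_{Y_2}$ at $q$.
By the \textit{initial form} of $g$ we mean the lowest term of $g|_{Y_1}$ at $p$.

Pullback to $\Gamma$ preserves orders. Hence $\ord_pg=\ord_qg$ for $g\in K$.
If $\ord_pg<\ord_qg$, then the lowest term of $\Delta g$ is the pullback of the initial form of $g$. Therefore:
\begin{quote}
$(*)$ If some elements $g\in V$ satisfy $\ord_pg<\ord_qg$ and have linearly independent initial forms, then their number is at most $\dim N$.
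\end{quote}
If $Y_1$ is not an affine subspace, its second fundamental form at a general point is nonzero. In that situation we fix an affine function $w$ that vanishes on $T_p$ and has $\ord_pw=2$.
We also fix an affine function $t$ with $t(p)=0$ and $t(q)=1$. There are three cases.

\medskip
\textit{Case 1: $q\notin T_p$ or $p\notin T_q$.}
We do not use $F$ here, so by symmetry let $q\notin T_p$.
There are affine functions $z_1,\ldots,z_s$ that vanish at $p$ and $q$ and are coordinates on $T_p$.
Applying $(*)$ to the polynomials $(1-t)z^\beta$ with $|\beta|\leqslant d-1$ gives $\dim N\geqslant M$, a contradiction.

\medskip
\textit{Case 2: both $T_p$ and $T_q$ contain $p$ and $q$, but $T_p\neq T_q$.}
Then $s\geqslant2$. Moreover $Y_1$ is not an affine subspace, since otherwise $q\in Y_1$ and so $Y_2=Y_1$.
Choose an affine function $h$ that vanishes on $T_q$ but not on $T_p$.
Choose affine functions $z_1,\ldots,z_{s-2}$ vanishing at $p$ and $q$ such that $t,h,z_1,\ldots,z_{s-2}$ are coordinates on $T_p$. The orders are as follows:
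$$
\begin{array}{c|ccccc}
 & t & 1-t & h & z_i & w\\ \hline
\ord_p & 1&0&1&1&2\\
\ord_q & 0&\geqslant1&\geqslant2&\geqslant1&\geqslant1
\end{array}
$$
So $\ord_p<\ord_q$ holds for the following three families of elements of $V$:
\begin{align*}
&(1-t)^{i+1-j}\,t^ih^jz^\beta, && j\leqslant i,\quad 2i+1+|\beta|\leqslant d;\\
&t^ih^jz^\beta, && j>i,\quad i+j+|\beta|\leqslant d;\\
&(hw)^l\,t^ih^jz^\beta, && j>i,\quad l\geqslant1,\quad i+j+|\beta|=d-2l.
\end{align*}
The initial forms in the first two families are distinct monomials of degree at most $d$.
For each $l$, those in the third family are linearly independent forms of degree $d+l$. Thus $(*)$ applies to all three families together.

Put $P(x)=x(1-x^2)^{-2}(1-x)^{1-s}$.
The sizes of the families are the coefficients of $x^d$ in $P$, $(1+x)P$ and $x^2P$ respectively.
The number $M$ is the coefficient of $x^d$ in $x(1-x)^{-s-1}=(1+x)^2P$. The series
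$$
(2+x+x^2)P-(1+x)^2P=\frac{x}{(1-x^2)^2(1-x)^{s-2}}
$$
has nonnegative coefficients. Hence $\dim N\geqslant M$, again a contradiction.

\medskip
\textit{Case 3: $T_p=T_q$.}
Choose local coordinates on $Y_1$ near $p$.
Let $H_j\subset U_j\subset S_j$ be the spaces spanned by the initial forms of degree $j$ of the elements of $K$ and of $V$ respectively.
Then $U_j=S_j$ for $j\leqslant d$, and
\begin{equation}\label{eq:codim}
\dim N\geqslant\dim V|_{Y_1}-\dim K|_{Y_1}=\sum_j(\dim U_j-\dim H_j).
\end{equation}

The partial derivatives of the elements of $H_j$ lie in $H_{j-1}$.
This is Cartan's prolongation property of fundamental forms (cf.\ \cite{gh}), and we recall its proof.
Since $p$ is general, the subspaces of $K$ defined by vanishing to order at least $j$ at $y\in Y_1$ form a vector bundle near $y=p$.
For a local section $y\mapsto g_y$ we have $(\partial^\beta g_y)(y)=0$ for $|\beta|<j$.
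Differentiation in $y_i$ shows that $\partial_ig_y+\partial g_y/\partial y_i$ vanishes at $y$ to order at least $j$. As $\partial g_y/\partial y_i\in K$, the property follows.

Next we show that every form in $H_2$ is degenerate.
Consider the triples $(y,\tilde y,g)$ with the following properties: $y$ is a smooth point of $Y_1$ with affine tangent space $T$, the point $\tilde y\in T$ is different from $y$, and $g\in V$ is such that $y,\tilde y$ are critical points of $g|_T$ with $g(y)=g(\tilde y)$.
The pair $(y,\tilde y)$ depends on $2s$ parameters. It imposes $2s+1$ independent linear conditions on $g$, because the values and differentials of a cubic at two points can be prescribed arbitrarily.
So these $g$ lie in a proper closed subset $\Sigma\subset V$ defined over $C_0$, and $F\notin\Sigma$.

If $g\in K$ and $g|_{Y_1}$ is critical at $p$, then $g|_{Y_2}$ is critical at $q$ with the same value, so $g\in\Sigma$.
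The same holds for every point of a Zariski neighbourhood of $p$ in place of $p$.
Suppose that some element of $K$ has a nondegenerate critical point at $p$.
By the implicit function theorem, a Zariski dense set of elements of $K$ then have a critical point in that neighbourhood.
Thus $K\subset\Sigma$, contradicting $F\in K$.

Lemma~\ref{lem:borel} and \eqref{eq:codim} now give $\dim N\geqslant\sum_{j=2}^d\dim S_{j-1}=M-1$.
Equality must hold, and therefore
\begin{equation}\label{eq:equality}
\dim H_d=\mu(d,s-1),\qquad H_{d+1}=U_{d+1}.
\end{equation}

Suppose that $Y_1$ is not an affine subspace, and let $Q$ be the initial form of $w$. Then $QS_{d-1}\subset U_{d+1}=H_{d+1}$.
Since $H_2\neq S_2$, some nonzero homogeneous second order operator $D$ with constant coefficients kills $H_2$. By the prolongation property it also kills $H_{d+1}$.
Choose $\ell\in S_1$ with $D(\ell^2)\neq0$, and write $Q\ell^{d-1}=Q_0\ell^e$ with $\ell\nmid Q_0$. Here $e\geqslant2$, and
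$$
D(Q_0\ell^e)\equiv\tbinom e2D(\ell^2)\,Q_0\ell^{e-2}\not\equiv0\pmod{\ell^{e-1}},
$$
a contradiction. So $Y_1=T_p$ is an affine subspace. It contains $q$, whence $Y_2=Y_1$.

The last assertion is trivial for $s=1$, so let $s\geqslant2$ and identify $Y_1$ with $C^s$.
For $0\neq h\in H_d$ the polynomial $h(X-p)$ is the restriction of an element of $K$. So it also has order $d$ at $q$, that is, $h(X-p)=h(X-q)$.
By \eqref{eq:equality}, $H_d$ then consists of \emph{all} forms of degree $d$ invariant under translation by $q-p$.
In particular $\Delta(\ell^d)=0$ for every affine function $\ell$ on $Y_1$ that vanishes at $p$ and $q$.

For $\zeta^d=1$, let $A_\zeta$ be the space of affine functions $\ell$ on $Y_1$ such that $\ell(\tilde y)=\zeta\ell(y)$ for all $(y,\tilde y)\in\Gamma$.
Since $\Gamma$ is irreducible, the $(s-1)$-dimensional space of affine functions vanishing at $p$ and $q$ lies in $\bigcup_\zeta A_\zeta$, hence in a single $A_\zeta$.
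As $p$ is general, not every element of this nonzero space $A_\zeta$ vanishes at $p$. So $\dim A_\zeta\geqslant s$.

If $\zeta=1$, then $A_\zeta$ contains $s-1$ independent linear forms, which is the required assertion.
If $\zeta\neq1$, then $A_\zeta$ contains no nonzero constant, so $\Gamma$ is the graph of a homothety with ratio $\zeta$.
It preserves $F|_{Y_1}$, so the Taylor expansion of $F|_{Y_1}$ at its centre has no terms of degree $1$ or $d-1$.
These are more than $s$ independent conditions, while the centre depends on $s$ parameters. This contradicts the algebraic independence of the coefficients of $F$.
\end{proof}

We can now prove Theorem~\ref{th:upper}.
Adjoin to $E$ indeterminates $u=(u_\alpha)_{|\alpha|\leqslant d}$ and declare them to be constants. Put
$$F=\sum_\alpha u_\alpha X^\alpha,\qquad L=k(u)\langle F(a)\rangle\subset E(u).$$
It suffices to show that $L=E(u)$.
Indeed, then $a_j=P_j/Q_j$, where $P_j,Q_j\in E[u]$ are polynomials over $k[u]$ in $F(a)$ and its derivatives.
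Substituting rational numbers for $u$ is a differential homomorphism $E[u]\to E$.
So every rational point at which $\prod_jQ_j$ does not vanish gives a primitive element.

Suppose then that $a_j\notin L$ for some $j$.
The ring $E(u)\otimes_LE(u)$ is reduced, and its minimal primes are differential ideals. One of them does not contain $a_j\otimes1-1\otimes a_j$.
Let $\Omega$ be an algebraic closure of the fraction field of the quotient by this prime.
We regard the first factor as a subfield of $\Omega$. The second factor gives a differential $L$-embedding $\sigma\colon E(u)\to\Omega$ with $\overline a:=\sigma(a)\neq a$.

Let $\overline E$ be the algebraic closure of $E$ in $\Omega$, and put $C=C_\Omega$ and $C_0=C_{\overline E}$. Both fields of constants are algebraically closed.
Let $\Gamma$ be the locus of $(a,\overline a)$ over $C$.
By Lemma~\ref{lem:const}(1), the loci $Y_1$ of $a$ and $Y_2$ of $\overline a$ have dimension $s$, and $Y_1$ is defined over $C_0$.
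In the notation of Lemma~\ref{lem:geom}, we have $F\in K$ and
$$N=\{g(a)-g(\overline a)\mid g\in V\}\subset\Omega .$$

Let $\partial_\alpha=\partial/\partial u_\alpha$ act on $E(u)$.
Since $\sigma$ is the identity on $L$, the map $\theta_\alpha=\partial_\alpha-\sigma\partial_\alpha\colon L\to\Omega$ is a horizontal $k(u)$-derivation. It sends $F(a)$ to $a^\alpha-\overline a^{\,\alpha}$.
By Lemma~\ref{lem:const}(2),
\begin{equation}\label{eq:chain}
\dim N\leqslant\dim\sum_\alpha C\theta_\alpha\leqslant\trdeg_{k(u)}L\leqslant n<M.
\end{equation}
So Lemma~\ref{lem:geom} applies. All the numbers in \eqref{eq:chain} except the last equal $M-1$, the variety $Y=Y_1=Y_2$ is an affine subspace, and
$$\overline a=a+\tau v,\qquad 0\neq v\in C^m,\quad 0\neq\tau\in N.$$
Here $\tau\in N$ is seen by applying a linear form that takes the value $1$ at $v$.
Also $\Omega$ is algebraic over $L$. It remains to exclude this boundary situation.

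Let $\mathcal S$ be the $C$-space of horizontal $k$-derivations $E\to\Omega$.
For $w\in\Omega^m$ and $g\in V$, write $\nabla_wg=\sum_j w_j\frac{\partial g}{\partial X_j}(a)$.

\begin{lemma}\label{lem:vectors}
There are $w_1,\ldots,w_n\in\overline E^{\,m}$ such that $N=\sum_iC\,\nabla_{w_i}F$ and $\nabla_{w_i}g\in N$ for all $i$ and all $g\in K$.
\end{lemma}

\begin{proof}
Extend $\partial_\alpha$ and $\theta_\alpha$ to horizontal derivations of the algebraic extension $\Omega$.
A combination of the $\theta_\alpha$ that vanishes on $E$ vanishes on $E(u)$.
So, by \eqref{eq:chain} and Lemma~\ref{lem:const}(2), the restrictions $\theta_\alpha|_E$ span $\mathcal S$, and $\dim\mathcal S=n$.
It follows that $N=\{\nabla_{\xi(a)}F\mid\xi\in\mathcal S\}$.

The derivation $\partial_\alpha-\sigma\partial_\alpha\sigma^{-1}$ from $\sigma(E(u))$ to $\Omega$ agrees with $\theta_\alpha$ on $L$, hence on all of $\sigma(E(u))$.
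Thus $\eta=\theta_\alpha-\partial_\alpha$ vanishes on $\sigma(E)$. It also agrees with $\theta_\alpha$ on $E$ and maps $C$ to $C$.
For $g\in K$, let $g^\eta\in V$ be obtained by applying $\eta$ to the coefficients of $g$.
Applying $\eta$ to $g(a)=g(\overline a)$, we get
$$\nabla_{\theta_\alpha(a)}g=g^\eta(\overline a)-g^\eta(a)\in N.$$
Hence $\nabla_{\xi(a)}g\in N$ for all $\xi\in\mathcal S$.

It now suffices to find a basis of $\mathcal S$ with values in $\overline E$.
Take any basis $\xi_1,\ldots,\xi_n$ and a transcendence basis $t_1,\ldots,t_n$ of $E$ over $k$. By Lemma~\ref{lem:const}(2), $\det(\xi_it_j)\neq0$.
Since $\Omega$ is algebraic over $\overline E(u)$, there is an \'etale $\overline E[u]$-algebra $B\subset\Omega$ containing all the $\xi_it_j$ and the inverse of this determinant.
It contains every $\xi_i(E)$ and, being \'etale, is stable under $\delta_1,\ldots,\delta_r$.

The image of $\Spec B$ in the affine space is open, so some $\overline E$-homomorphism $\varphi\colon B\to\overline E$ sends $u$ to a rational point.
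Each derivation $\varphi\delta_l-\delta_l\varphi$ vanishes on $\overline E[u]$, hence on $B$.
So the $\varphi\xi_i$ belong to $\mathcal S$. They form a basis because $\det(\varphi\xi_it_j)\neq0$. Take $w_i=\varphi\xi_i(a)$.
\end{proof}

The vectors $w_i$ are parallel to $Y$.
Indeed, if an affine function $\ell$ vanishes on $Y$ and $\deg g\leqslant d-1$, then $\ell g\in K$, so $(\nabla_{w_i}\ell)\,g(a)\in N$.
These $g(a)$ span a space of dimension $M>\dim N$, so $\nabla_{w_i}\ell=0$.

We may therefore use affine coordinates on $Y$ defined over $C_0$.
From now on $a,w_i\in\overline E^{\,s}$ and $v\in C^s$, the coordinates of $a$ are algebraically independent over $C$, and $F$ stands for $F|_Y$.
The coefficients of $F$ are still algebraically independent over $C_0$.
By Lemma~\ref{lem:const}(1), the subring $R\subset\Omega$ generated by $\overline E$ and $C$ is $\overline E\otimes_{C_0}C$. It contains $N$.

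\begin{lemma}\label{lem:parallel}
Every $w_i$ is a multiple of $v$.
\end{lemma}

\begin{proof}
We may assume $s\geqslant2$. The leading forms of the partial derivatives of $F$ have no common nontrivial zero, so by B\'ezout's theorem $F$ has a critical point $p\in C^s$.
The $s$ coefficients of the linear part of $F$ are polynomials in $p$ and the other coefficients. Hence the coordinates of $p$ are algebraically independent over $C_0$.
The $C_0$-embedding $C_0(a)\to C$, $a\mapsto p$, extends to an embedding of $\overline E$ in some field $C'\supset C$.
This gives a $C$-algebra homomorphism $\psi\colon R\to C'$, and $\psi(N)=0$ by Lemma~\ref{lem:vectors}.

Let $z$ be any nonzero linear form over $C$ with $z(v)=0$. Then $z,z^2\in K$.
Hence $z(w_i)\in N$ and $z(\psi(w_i))=0$.
Thus all the $\psi(w_i)$ are multiples of $v$. Since $\psi$ is injective on $\overline E$, we can write $w_i=e_iw$ with $e_i\in\overline E$ and $w\in\overline E^{\,s}$.

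For $g\in K$, Lemma~\ref{lem:vectors} says that multiplication by $\nabla_wg/\nabla_wF$ preserves the nonzero finite-dimensional space $\sum_iCe_i$.
This ratio is thus algebraic over $C$, so it lies in $C$.
Taking $g=z$ and $g=z^2$, we find that both $z(w)$ and $z(a)z(w)$ lie in $C\,\nabla_wF$.
As $z(a)\notin C$, this forces $z(w)=0$.
\end{proof}

By Lemma~\ref{lem:parallel}, the direction of $v$ is defined over $\overline E\cap C=C_0$. So we may assume $v=(1,0,\ldots,0)$.
Since $\tau\in N$, we have
$$\tau=e\,\frac{\partial F}{\partial X_1}(a),\qquad 0\neq e\in R.$$

Let $\nu$ be any valuation of $\overline E$ trivial on $C_0$.
Extend it to $R$ by $\nu(\sum_j b_j\otimes c_j)=\min_j\nu(b_j)$, where the $c_j\in C$ are linearly independent over $C_0$.
The extension is a valuation, because a tensor product of fields over the algebraically closed field $C_0$ is a domain.

Put $\nu_0=\min(0,\nu(a_1),\ldots,\nu(a_s))$. The coefficients of $F$ are linearly independent over $C_0$, so $\nu\bigl(\frac{\partial F}{\partial X_1}(a)\bigr)=(d-1)\nu_0$.
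The element $\tau$ is a root of $F(a+Tv)-F(a)$.
In this polynomial the coefficient of $T^d$ is a nonzero element of $C$, and the coefficient of $T^j$ has valuation at least $(d-j)\nu_0$.
Hence $\nu(\tau)\geqslant\nu_0$, and
$$\nu(e)\geqslant(2-d)\nu_0\geqslant0 .$$
The valuation rings of $\overline E$ over $C_0$ have intersection $C_0$, so $e\in C$.
Now choose $\nu$ with $\nu(a_1)<0$. Since $d\geqslant3$, we get $\nu(e)>0$, so $e=0$.
This contradiction shows that $L=E(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
In both examples below, $\delta_j=\partial/\partial x_j$ for $1\leqslant j\leqslant s$.

\medskip
\textit{Case 1: $n>s$.}
Put $e=d(n,s)-1$. Then $\binom{e+s-1}{s}\leqslant n$; for $e=2$ this is the inequality $n>s$.
Take
$$E=\mathbb{Q}(\sqrt2,x_1,\ldots,x_s,y_1,\ldots,y_{n-s})$$
with the listed generators.
Let $f$ be a polynomial in them of degree at most $e$.
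Its derivatives of order $e$ are rational numbers. So the field $\mathbb{Q}\langle f\rangle$ is generated by the $\binom{e+s-1}{s}\leqslant n$ derivatives of order less than $e$.
If it were equal to $E$, then $E$ would be purely transcendental over $\mathbb{Q}$. But $\sqrt2\in E$.

\medskip
\textit{Case 2: $n=s$.}
Here $d(n,s)=3$. Let $\gamma$ be the real $3^s$-th root of $2$, and put $\gamma_j=\gamma^{3^{j-1}}$ for $1\leqslant j\leqslant s$.
The numbers $1$, $\gamma_j$ and $\gamma_j\gamma_l$ ($j\leqslant l$) are linearly independent over $\mathbb{Q}$. Also $\sqrt2\notin\mathbb{Q}(\gamma,\mathrm i)$, where $\mathrm i^2=-1$. Put
$$
E=\mathbb{Q}(\gamma,\sqrt2,\mathrm i)(x_1,\ldots,x_s),\qquad a_j=\mathrm ix_j\quad(1\leqslant j\leqslant s),\qquad a_0=\sqrt2+\sum_{j=1}^s\gamma_ja_j.
$$
Since $\delta_1a_1=\mathrm i$ and $\delta_1a_0=\mathrm i\gamma$, the tuple $a=(a_0,\ldots,a_s)$ generates $E$.
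Let $f=q(a)+\ell(a)+c$, where the quadratic form $q$, the linear form $\ell$ and the number $c$ are rational. We show that $f$ is not primitive.

Put $\lambda=X_0-\sum_j\gamma_jX_j$, and let $W$ be the radical of the restriction of $q$ to $\ker\lambda$. We claim that $W\subset\rad q$.
Otherwise some $v\in\ker\lambda$ satisfies $q(v,\cdot)=\lambda$.
The form $\lambda$ lies in no proper rational subspace of the dual space, so $q$ is nondegenerate.
Its dual form is then a nonzero rational quadratic form whose value at $\lambda$ is $\lambda(v)=0$. This contradicts the choice of the $\gamma_j$.

Suppose that $\ell|_W=0$. Substituting for $a_0$, write $f=g(a_1,\ldots,a_s)$ with $g$ over $k_1=\mathbb{Q}(\gamma,\sqrt2)$.
By the claim, $g$ is invariant under translation by the radical of its quadratic part.
So it has a centre $z\in k_1^s$, that is, $g(2z-X)=g(X)$.
The $k_1$-automorphism of $E$ given by $\mathrm i\mapsto-\mathrm i$ and $a_j\mapsto2z_j-a_j$ ($1\leqslant j\leqslant s$) is nontrivial, commutes with the derivations and fixes $f$. Hence $f$ is not primitive.

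Suppose that $\ell|_W\neq0$. The rational subspace $\rad q$ is then nonzero, so it is not contained in $\ker\lambda$.
Choose $w\in\rad q$ over $\mathbb{Q}(\gamma)$ with $\lambda(w)=1$. After adding an element of $W$, we may assume $\ell(w)=0$.
The vector $b=a-\sqrt2\,w$ satisfies $\lambda(b)=0$ and $f=q(b)+\ell(b)+c$.
So $f$ lies in the differential field $\mathbb{Q}(\gamma,\mathrm i)(b_1,\ldots,b_s)$.
This field is purely transcendental over $\mathbb{Q}(\gamma,\mathrm i)$, so it does not contain $\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ring}]
If $A=k[f,f',\ldots]$ and $x$ is a zero, then $f-f(x),f',f'',\ldots$ span $\mathfrak m_x/\mathfrak m_x^2$. This proves necessity.

Conversely, let $A=k[a_1,\ldots,a_m]$, $X=\Spec(A\otimes_k\overline k)$ and $n=\dim X$. Let $X^\circ\subset X$ be the complement of the zeros.
Fix an integer $e\geqslant2n$ that is at least the dimension of the variety of pairs $(x,[v])$, where $v$ is a nonzero Zariski tangent vector at $x$.
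For smooth $A$ take $e=2n$.
Let $V$ be the space of polynomials over $\overline k$ in $m$ variables of degree at most $d$, evaluated at $a$. For $f\in V$ consider
$$J_f=(f,f',\ldots,f^{(e)})\colon X\to\mathbb A^{e+1}.$$
We show that, for large $d$ and for $f$ in a dense open subset of $V$, the map $J_f$ is injective on points and on tangent spaces, and is proper.
It is then a closed embedding. Taking $f$ with rational coefficients gives $A=k[f,\ldots,f^{(e)}]$.

Injectivity follows from the dimension count familiar from the theorems of Aeyels \cite{aeyels} and Takens \cite{takens}.
Let $d\geqslant2e+1$ and $x\in X^\circ$.
Given $y\neq x$, choose an affine function $t$ with $t(x)=0$, $t'(x)\neq0$ and $t(y)=1$.
The polynomials $t^j(1-t)^{e+1}$, $0\leqslant j\leqslant e$, show that the linear map $f\mapsto J_f(x)-J_f(y)$ is surjective.
Given a nonzero tangent vector $v$ at $x$, choose $t$ with $t(x)=0$, $t'(x)\neq0$ and $v(t)\neq0$.
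The polynomials $t^{j+1}$, $0\leqslant j\leqslant e$, show that $f\mapsto dJ_f(v)$ is surjective.

Thus each pair $(x,y)$ or $(x,[v])$ excludes a subspace of $V$ of codimension $e+1$. The pairs depend on at most $e$ parameters, so a general $f$ avoids all these subspaces.
A general $f$ also separates the finitely many zeros and gives a cyclic vector at each of them.
As $\dim\mathfrak m_x/\mathfrak m_x^2\leqslant e+1$, the differential of $J_f$ is injective at the zeros too.

We turn to properness. Let $\Sigma\subset V$ be the closure of the set of $f$ such that $J_f$ vanishes somewhere on $X^\circ$.
For $x\in X^\circ$ the map $f\mapsto J_f(x)$ is surjective, and $e+1>n$, so $\Sigma\neq V$. It remains to prove the following lemma.

\begin{lemma}
If $d$ is large and $f\in V\setminus\Sigma$, then $J_f$ is proper.
\end{lemma}

\begin{proof}
Let $O=\overline k[[\varepsilon]]$, and let $\nu$ be the valuation of $\overline k((\varepsilon))$.
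If $J_f$ is not proper, the valuative criterion gives a point $x\in X(\overline k((\varepsilon)))$ with $J_f(x)\in O^{e+1}$ and $\min_j\nu(a_j(x))=-\rho<0$. Say the minimum is attained at $j=1$.
Below, $c$ denotes positive numbers independent of $d$, $f$ and $x$.
Every fixed $g\in A$ satisfies $\nu(g(x))\geqslant-c\rho$.

As there are finitely many zeros, the ideal $(a_1',\ldots,a_m')$ contains a nonzero polynomial in $a_1$. Its value at $x$ has valuation at most $0$.
So $\nu(a_j'(x))\leqslant c\rho$ for some $j$. In particular, $x$ is a point of $X^\circ$.

Put $g_i=a_1^{d-e}a_j^i\in V$ for $0\leqslant i\leqslant e$, and write
$$\bigl(g_i^{(l)}(x)\bigr)_{0\leqslant l,i\leqslant e}=a_1(x)^{d-e}\,W.$$
By the Leibniz rule, the entries of $W$ are rational linear combinations of the values at $x$ of finitely many elements of $A[a_1^{-1}]$ that do not depend on $d$. So they have valuation at least $-c\rho$.
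The determinant of $W$ is the value of the Wronskian of $1,a_j,\ldots,a_j^e$, which is a nonzero integer multiple of $a_j'(x)^{e(e+1)/2}$. So it has valuation at most $c\rho$.
Hence the entries of the inverse of $(g_i^{(l)}(x))$ have valuation at least $(d-c)\rho$, which is positive for large $d$.

Consequently $J_f(x)=\sum_i\lambda_iJ_{g_i}(x)$ with $\lambda_i\in\varepsilon O$.
Then $f-\sum_i\lambda_ig_i\in V\otimes O$ is a $\overline k((\varepsilon))$-point of $\Sigma$.
Since $\Sigma$ is closed, reduction modulo $\varepsilon$ gives $f\in\Sigma$.
\end{proof}

This completes the proof of Theorem~\ref{th:ring}.
\end{proof}

\end{document}
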